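\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ito}{\int_\Omega}
\newcommand{\db}{\bar\partial}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vep}{\varepsilon}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Doubly periodic non-Abelian Chern--Simons--Higgs vortices with flavor beyond the diagonal ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

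\begin{document}
\maketitle

\begin{abstract}
We study the self-dual $SU(N)\times U(1)$ Chern--Simons--Higgs model with $N_f\ge N$ flavors over a doubly periodic domain. Chen, Han, Lozano and Schaposnik found two solutions for large coupling $\lambda$, under a diagonal ansatz and for a ratio $\kappa>1$ of the two Chern--Simons coefficients. We treat the full matrix equations. For arbitrary positions and orientations of $k$ vortices, and for every $\kappa\neq0$ outside an explicit discrete set, there are two gauge-distinct solutions as soon as $\lambda>Ck^2/\min\{1,\kappa^2\}$, where $C$ depends only on the domain. One solution exists for every $\kappa\ne0$. The order $k^2$ is optimal, and at an exceptional ratio the second solution can fail to exist. We also compute the Leray--Schauder degree of the solutions near each vacuum. In particular, if $\kappa>1$ is not exceptional and the underlying holomorphic bundle is a sum of line bundles, then each of the $N+1$ vacua carries a solution for large $\lambda$.
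\end{abstract}

\section{Introduction}

Periodic arrays of vortices go back to Abrikosov's work on superconductivity \cite{Ab}. In the self-dual Abelian Higgs model such an array is determined by the zeros of the Higgs field. The Chern--Simons model of Hong--Kim--Pac \cite{HKP} and Jackiw--Weinberg \cite{JW} behaves differently. Caffarelli and Yang \cite{CY} found a periodic solution with prescribed zeros above a critical coupling, and Tarantello \cite{Ta} found a second one with the same zeros, flux and energy.

Chern--Simons vortices with an internal orientation appear when the gauge group is $SU(N)\times U(1)$ and the Higgs field carries flavor \cite{AS,LMMS}. Chen, Han, Lozano and Schaposnik \cite{CHLS} took a Higgs field of the form $\diag\{\phi,\dots,\phi,\phi_N\}$, which leads to two coupled scalar equations. Their Theorem~2 gives two doubly periodic solutions when the ratio $\kappa$ of the Chern--Simons coefficients exceeds $1$ and the coupling $\lambda$ is sufficiently large. Kwon and Lee \cite{KL} later found a solution with a different asymptotic behavior. Related systems were treated in \cite{NT,HT1,HLTY,FLL} in rank two and in \cite{HLY,HT2} in higher rank. In all these works the unknowns are finitely many scalar functions.

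A diagonal ansatz describes a small part of the model. With $N$ flavors, the positions and orientations of $k$ vortices depend on $kN$ complex parameters \cite{EINOS,Ba}, and the corresponding fields do not commute in general. For Yang--Mills--Higgs vortices on a large compact surface, each choice of these data gives exactly one solution \cite{BDW,Ba}. The Chern--Simons counterpart is a matrix equation, written down by Gudnason \cite{Gu}, which lacks the convexity behind that result. We know of no multiplicity theorem for it.

The purpose of this paper is to extend Theorem~2 of \cite{CHLS} to the matrix equation. We allow arbitrary vortex data and both signs of $\kappa$, and we obtain a threshold for $\lambda$ which is uniform in the data and of optimal order in $k$. The second solution requires that $(1-\kappa)k/N$ is not a fraction with denominator less than $N$, and we show by an example that this condition cannot simply be omitted. We then count the solutions near each vacuum by an explicit product formula.

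We use the Leray--Schauder degree, which was applied to the scalar equation by Choe \cite{Ch}. The main difficulty is that the Higgs field may lose rank along a sequence of solutions. We replace such a sequence by a real-analytic arc, an idea familiar from the study of critical values of analytic functionals \cite{FNSS}. Donaldson's functional \cite{Do} stays bounded along the arc. An argument modeled on those of Uhlenbeck--Yau \cite{UY} and Simpson \cite{Si} then produces a subbundle whose degree is not an integer, which is absurd. To compute the Leray--Schauder degree we deform to a translation-invariant problem and use Atiyah's classification of bundles on a torus \cite{At}.

Section 2 describes the equations and states the results. Section 3 contains the a priori estimates and the compactness theorem. In Section 4 we compute the degree and obtain the solutions. Section 5 gives the two examples which show sharpness.

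\section{The model and main results}

Let $\Omega=\mathbb{C}/\Gamma$ be a doubly periodic domain, $z=x_1+\ri x_2$ and $\Delta=4\partial\db$. Let $N_f\ge N\ge2$. The Higgs field $\phi$ is an $N\times N_f$ matrix, and $D_\mu=\partial_\mu+A_\mu$ with $A_\mu$ anti-Hermitian. If $\kappa_1,\kappa_2$ are the Chern--Simons coefficients of $U(1)$ and $SU(N)$, we set $\lambda=1/(4\kappa_1^2)$ and $\kappa=\kappa_1/\kappa_2\neq0$. For $N\times N$ matrices define
\[
KX=\kappa X+(1-\kappa)\frac{\tr X}{N}I,\qquad Y=K(M-I),\qquad \cN(M)=K(MY).
\]
The operator $K$ is symmetric and preserves traces. It equals $1$ on scalar matrices and $\kappa$ on traceless ones. Note that $Y$ commutes with $M$. After elimination of $A_0$, the BPS equations and the Gauss law become
\begin{equation}\label{bps}
(D_1+\ri D_2)\phi=0,\qquad -2\ri F_{12}=\lambda\,\cN(M),\qquad M=\phi\phi^\dagger .
\end{equation}
See \cite[\S3.1.1]{Gu}; we normalize the constants to agree with the elliptic system of \cite{CHLS}. The energy is
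\begin{equation}\label{en}
\mathcal{E}=\ito\Big(|D\phi|^2+\frac\lambda2V\Big),\qquad |D\phi|^2=|D_1\phi|^2+|D_2\phi|^2,\qquad V=\tr(MY^2).
\end{equation}

The 't Hooft boundary condition says that the fields live on a vector bundle $E$ of rank $N$ over $\Omega$. The first equation in \eqref{bps} makes the columns of $\phi$ holomorphic sections of $E$. Accordingly, by \emph{vortex data of degree $k\ge1$} we mean a holomorphic bundle $E$ of rank $N$ and degree $k$, together with a holomorphic map
\[
\Phi:\cO^{N_f}\longrightarrow E
\]
which is onto outside a finite set. Here $\cO$ is the trivial line bundle. For $N_f=N$, the $k$ zeros of $\det\Phi$ are the vortex points, and the kernel of $\Phi$ at a simple zero is the orientation of that vortex.

The remaining unknown is a Hermitian metric $h$ on $E$. In a local holomorphic frame $h$ is a positive matrix, and \eqref{bps} is equivalent to
\begin{equation}\label{main}
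R(h)\equiv4\db(h^{-1}\partial h)=\lambda\,\cN(M),\qquad M=\Phi\Phi^*h .
\end{equation}
The gauge field is the Chern connection of $h$, and $\phi$ is $\Phi$ written in an $h$-unitary frame. Different metrics give different matrices $\phi^\dagger\phi=\Phi^*h\Phi$, and hence gauge-distinct solutions. If $\Phi$ and $h$ are diagonal with their first $N-1$ entries equal, then \eqref{main} is the $2\times2$ system of \cite{CHLS}, with $k=(N-1)n_1+n_2$.

We call $\kappa$ \emph{resonant} if
\begin{equation}\label{res}
(1-\kappa)\frac{qk}{N}\in\mathbb{Z}\quad\text{for some }q\in\{1,\dots,N-1\}.
\end{equation}
For given $N$ and $k$, the resonant values form a discrete set of rational numbers. Our first result is the following.

\begin{theorem}\label{th1}
Consider \eqref{main} with arbitrary vortex data of degree $k$ and with $\kappa\ne0$. Put $\sigma=\min\{1,|\kappa|\}$.

1. Every solution has the quantized flux $\ri\ito\tr F_{12}=2\pi k$ and the energy $2\pi k$. If $\kappa>0$, then $\tr M<N$, and necessarily $\lambda\ge16\pi k/(N|\Omega|)$. If $\kappa\ge1$, then $M\le I$.

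2. There is a constant $C_\Omega$, depending only on $\Omega$, such that for
\begin{equation}\label{l0}
\lambda>\lambda_0\equiv C_\Omega\,\frac{k^2}{\sigma^2}
\end{equation}
there is a solution, and it satisfies $|M-I|\to0$ in $L^p(\Omega)$ for all $p<\infty$ as $\lambda\to\infty$.

3. If $\kappa$ is not resonant, then for every $\lambda>\lambda_0$ there is a second solution with the same vortex data. It satisfies $\det M\to0$ in $L^p(\Omega)$ for all $p<\infty$ as $\lambda\to\infty$.
\end{theorem}

The vacua of the model are the matrices $M\ge0$ with $V=0$. At a vacuum $Y$ vanishes on the range of $M$, so the nonzero eigenvalues of $M$ are equal. If $q<N$ eigenvalues vanish, the others have the value
\[
a_q=\frac{N}{N-(1-\kappa)q}.
\]
Thus there is a vacuum of corank $q$ exactly when $q=N$ or $(1-\kappa)q<N$. For $\kappa>0$, all of $q=0,\dots,N$ occur.

Let $\bw:\Omega\to\mathbb{R}^N$ be the vector of ordered eigenvalues of $M^{1/2}$, and let $\bw_q$ be its value at the vacuum of corank $q$. Let $3\delta$ be the least of the numbers $\sqrt{a_q}$ that occur, so that distinct $\bw_q$ are at least $3\delta$ apart. We say that $h$ is of \emph{type $q$} if $\ito|\bw-\bw_q|^2<\delta^2|\Omega|$.

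Decompose $E=E_1\oplus\dots\oplus E_\nu$ into indecomposable holomorphic bundles. Let $\mu_i=\deg E_i/\operatorname{rank}E_i$, and let $r_i$ be the denominator of $\mu_i$ in lowest terms. Each $\det E_i$ has a nonzero section, obtained from $\Phi$, so $\mu_i\ge0$. Put
\[
\cI=\Big\{i:\ \mu_i>(1-\kappa)\frac kN\Big\}.
\]
This set is nonempty if $\kappa>0$, and it contains every $i$ if $\kappa>1$.

\begin{theorem}\label{th2}
Let $\kappa\neq0$ be nonresonant. There is $C_1=C_1(\Omega,N,\kappa)$ such that, for all vortex data of degree $k$ and all $\lambda\ge C_1k^2$, every solution of \eqref{main} has a type. The solutions of type $q$ form a compact set, whose Leray--Schauder degree $d_q$ is given by
\begin{equation}\label{deg}
\sum_{q=0}^Nd_qX^q=
\begin{cases}\displaystyle\prod_{i\in\cI}(1-X^{r_i})&\text{if }\cI\ne\emptyset,\\[3mm]
1-X^N&\text{if }\cI=\emptyset .\end{cases}
\end{equation}
Whenever $d_q\ne0$ there is a solution of type $q$, and it satisfies $\bw\to\bw_q$ in $L^p(\Omega)$ for all $p<\infty$ as $\lambda\to\infty$. In particular, there are at least $|\cI|+1$ solutions.

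If $\kappa>1$ and $E$ is a sum of line bundles, then $d_q=(-1)^q\binom Nq$ for every $\Phi$. In this case each of the $N+1$ vacua carries a solution, and there are at least $2^N$ solutions if all solutions are nondegenerate.
\end{theorem}

The last theorem shows that the order $k^2$ in \eqref{l0} cannot be lowered, and that part 3 of Theorem \ref{th1} is false without a condition on $\kappa$.

\begin{theorem}\label{th3}
1. Let $\kappa>0$, $N_f=N$, $E=\cO(np)^{\oplus N}$ and $\Phi=\varphi I$, where the section $\varphi$ vanishes to order $n$ at the point $p$. Thus $k=nN$. If \eqref{main} has a solution, then
\[
\lambda\ge\frac{k^2}{2N^3\max\{1,\kappa\}(\operatorname{diam}\Omega)^2}.
\]

2. Let $N=N_f=2$, $\kappa=-1$, $E=L\oplus\cO$ and $\Phi=\diag\{\varphi,1\}$, where $\varphi\not\equiv0$ is a holomorphic section of a line bundle $L$ of degree $k$. Then, for each $\lambda>0$, equation \eqref{main} has at most one solution among all Hermitian metrics on $E$.
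\end{theorem}

We do not decide whether a second solution exists for all data at the positive resonant values of $\kappa$, which include $\kappa=1$. For $\kappa>1$ and data of the special form considered in \cite{CHLS}, it exists for large $\lambda$ by that paper.

\section{A priori estimates and compactness}

Fix a smooth metric $h_0$ on $E$, and write $R_0=R(h_0)$ and $H=h_0^{-1}h$. We embed \eqref{main}, as the case $t=0$, in the family
\begin{equation}\label{Pt}
R(h)=\lambda\,\cN(M),\qquad M=B_tH,\qquad B_t=(1-t)\Phi\Phi^*h_0+tI,\qquad0\le t\le1 .
\end{equation}
Here $M$ is the product of the holomorphic map
\[
\Phi_t=(\sqrt{1-t}\,\Phi,\ \sqrt t\,I):\ \cO^{N_f}\oplus(E,h_0)\longrightarrow(E,h)
\]
with its adjoint. We define $Y$, $V$, $\bw$, $\mathcal{E}$ and the types as before, with $\Phi_t$ in place of $\phi$, and we put $T=\tr M$. Singular values are $1$-Lipschitz functions of a matrix in the Hilbert--Schmidt norm, so
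\begin{equation}\label{kato}
|\nabla\bw|\le|D\Phi_t|\quad\text{a.e.}
\end{equation}

\subsection{Quantized flux and bounds for the Higgs field}

A holomorphic section $v$ of a Hermitian bundle with curvature $R$ satisfies
\begin{equation}\label{boch}
\Delta|v|^2=2|Dv|^2+\langle Rv,v\rangle,\qquad \big|\nabla|v|^2\big|^2\le2|v|^2|Dv|^2 .
\end{equation}
We apply this to $\Phi_t$. Since $K$ is symmetric and $KM=Y+I$, a solution of \eqref{Pt} satisfies
\begin{equation}\label{DT}
\Delta T=2|D\Phi_t|^2+\lambda\tr\big(MY(Y+I)\big)-t\tr(R_0H),\qquad |t\tr(R_0H)|\le C(h_0)T .
\end{equation}
The Chern--Weil formula gives
\begin{equation}\label{flux}
\lambda\ito\tr(MY)=\ito\tr R(h)=-4\pi k .
\end{equation}
Integrating \eqref{DT}, we therefore find
\begin{equation}\label{energy}
\mathcal{E}=2\pi k+\frac t2\ito\tr(R_0H).
\end{equation}

{\bf Proof of Theorem \ref{th1}, part 1.}\quad The flux and the energy are given by \eqref{flux} and \eqref{energy} with $t=0$. Let $\kappa>0$ and $Q=\tr(M\,KM)$. Then $T^2/N\le Q\le\max\{1,\kappa\}T^2$, and the Cauchy--Schwarz inequality gives $Q^2\le T\tr(M(KM)^2)$. Hence \eqref{DT} implies
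\begin{equation}\label{DT2}
\Delta T\ge2|D\Phi|^2+\frac{\lambda Q}{N}(T-N).
\end{equation}
By the maximum principle, either $T<N$ or $T\equiv N$. Moreover, \eqref{flux} gives
\[
4\pi k=\lambda\ito(T-Q)\le\lambda\ito\Big(T-\frac{T^2}N\Big)\le\frac{\lambda N|\Omega|}4 .
\]
This excludes $T\equiv N$ and proves the lower bound for $\lambda$.

Now let $\kappa\ge1$. Maximize $|\Phi(x)\xi|_h^2$ over $x\in\Omega$ and unit vectors $\xi\in\mathbb{C}^{N_f}$. At the maximum, $\Phi\xi$ is an eigenvector of $M$ for its largest eigenvalue $m$. Suppose that $m>1$. The corresponding eigenvalue $y$ of $Y$ is the largest one, and $y\ge m-1>0$. So $my$ is the largest eigenvalue of $MY$, and the corresponding eigenvalue of $K(MY)$ is at least $my>0$. Then \eqref{boch} gives $\Delta|\Phi\xi|^2>0$ at the maximum, a contradiction. \eop

\begin{lemma}\label{lem1}
Let $\kappa$ be nonresonant. Solutions of \eqref{main} satisfy $T\le C(N,\kappa)$, and there are none for small $\lambda>0$. Solutions of \eqref{Pt} satisfy $T\le C(N,\kappa,h_0)(1+\lambda^{-1})$.
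\end{lemma}

{\bf Proof.}\quad Suppose that the cubic form $\tr(M(KM)^2)$ vanishes at some nonzero $M\ge0$ of corank $q$. Then the nonzero eigenvalues of $M$ are equal and $(1-\kappa)q=N$. This implies \eqref{res}. So the form is positive on nonzero $M\geq0$, and
\[
\tr\big(MY(Y+I)\big)\ge cT^3-CT^2
\]
with positive constants depending on $N$ and $\kappa$. Both bounds follow by evaluating \eqref{DT} at a maximum of $T$. For $t=0$, \eqref{flux} then gives $4\pi k\le C\lambda|\Omega|$. \eop

The next two lemmas separate the vacua. They rest on the observation of Modica and Mortola \cite{MM} that the energy controls $\sqrt\lambda\int\sqrt V|\nabla\bw|$. Noting that $\bw_0=(1,\dots,1)$, we put
\[
\varrho=|\bw-\bw_0|,\qquad\theta=\min\{\varrho^2,1/4\},\qquad\Theta(h)=\frac1{|\Omega|}\ito\theta .
\]

\begin{lemma}\label{lem2}
The constant $C_\Omega$ in \eqref{l0} can be chosen so that, for every $\kappa\ne0$, each solution of \eqref{main} with $\Theta\le1/16$ satisfies $\Theta\le\lambda_0/(32\lambda)$ and $\|\varrho\|_{W^{1,2}}\le C(\Omega,k)$.
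\end{lemma}

{\bf Proof.}\quad On $G=\{\varrho<1/2\}$ we have $M\ge I/4$, so $V\ge\sigma^2|M-I|^2/4\ge\sigma^2\varrho^2/4$. By \eqref{kato} and \eqref{energy},
\[
\int_G\varrho^2\le\frac{16\pi k}{\sigma^2\lambda},\qquad\ito|\nabla\varrho|^2\le2\pi k,\qquad
\Big(\ito|\nabla\theta|\Big)^2=\Big(2\int_G\varrho|\nabla\varrho|\Big)^2\le\frac{128\pi^2k^2}{\sigma^2\lambda}.
\]
Outside $G$ we have $\theta-\Theta\ge3/16$. The Sobolev inequality $\|\theta-\Theta\|_2\le C(\Omega)\|\nabla\theta\|_1$ therefore gives $|\Omega\setminus G|\le C(\Omega)k^2/(\sigma^2\lambda)$. Since $|\Omega|\Theta=\int_G\varrho^2+|\Omega\setminus G|/4$, the first estimate follows. The second follows from the Poincar\'e inequality, because $\Theta\le1/16$ implies $|G|\ge3|\Omega|/4$. \eop

\begin{lemma}\label{lem3}
Fix $N$ and $\kappa$. Consider a sequence of solutions of \eqref{Pt}, in which $t$, $\lambda$ and the data may vary, such that $T\le C$ and $(1+\mathcal{E})^2/\lambda\to0$. Then, along a subsequence, $\bw\to\bw_q$ in $L^p(\Omega)$ for some $q$ and all $p<\infty$.
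\end{lemma}

{\bf Proof.}\quad Since $\ito V\to0$ and $\bw$ is bounded, the distance from $\bw$ to the finite set $\{\bw_q\}$ tends to zero in measure. Let $\psi_q=\psi(|\bw-\bw_q|)$, where $\psi$ is a Lipschitz cutoff equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. We have $V\ge c>0$ almost everywhere on the set where $\nabla\psi_q\ne0$. Hence
\[
\ito|\nabla\psi_q|\le C\ito\sqrt V\,|D\Phi_t|\le C\mathcal{E}/\sqrt\lambda\to0 .
\]
Along a subsequence, each $\psi_q$ thus converges in $L^1$ to a constant. Since $\psi_q(1-\psi_q)\to0$ and $\sum_q\psi_q\to1$ in measure, exactly one of these constants equals $1$. For that $q$ we have $\bw\to\bw_q$ in measure, and hence in $L^p$. \eop

For nonresonant $\kappa$, Lemmas \ref{lem1} and \ref{lem3} and the identity \eqref{energy} have two consequences. First, there is $C_1(\Omega,N,\kappa)$ such that every solution of \eqref{main} with $\lambda\ge C_1k^2$ has a type. Second, for fixed data and $h_0$ and all large $\lambda$, every solution of \eqref{Pt} with $0\le t\le1$ has a type.

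\subsection{Compactness}

\begin{lemma}\label{lem4}
Fix the data and $h_0$. For a family of solutions of \eqref{Pt} with $T$, $\lambda$ and $|\kappa|$ bounded, $H$ and $\nabla\ln\det H$ are uniformly bounded. If also $\max_\Omega\det H\ge c>0$, then $H^{-1}$ is uniformly bounded and the family is precompact in $C^\infty$.
\end{lemma}

{\bf Proof.}\quad The eigenvalues of $R(h)$ are bounded. Applying \eqref{boch} to the identity map $(E,h_0)\to(E,h)$, we get $\Delta\tr H\ge-C\tr H$. Surround the points where $\Phi$ is not onto by discs so small that the first Dirichlet eigenvalue of $-\Delta$ on them exceeds $C$. Outside these discs $B_t\ge cI$, so $\tr H\le T/c$. The maximum principle then bounds $\tr H$ inside the discs. Next, $\Delta\ln\det H=\tr R(h)-\tr R_0$ is bounded, and hence so is $\nabla\ln\det H$.

Under the additional hypothesis, $\det H$ is bounded below everywhere, so $H^{-1}$ is bounded. In a local holomorphic frame put $a=h^{-1}\partial h$. Testing the identity
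\[
\Delta\tr h=4\tr(a^*ha)+\tr(hR(h))
\]
against a cutoff function bounds $a$ in $L^2_{\rm loc}$. As $\db a=R(h)/4$ is bounded, $a$ is bounded in $W^{1,4}_{\rm loc}$ and $h$ in $W^{2,4}_{\rm loc}$. Elliptic regularity bounds all higher derivatives. \eop

\begin{proposition}\label{prop1}
Fix the data and $h_0$, and let $\kappa$ be nonresonant. The solutions of \eqref{Pt} with $0\le t\le1$ and $\lambda$ in a compact subset of $(0,\infty)$ form a compact set of smooth metrics.
\end{proposition}

We use three known results.

(A) \emph{Uhlenbeck compactness and the local slice theorem} (\cite{Uh}, \cite[Theorems A and F]{We}). Let $A_j$ be unitary connections over a closed surface, with curvature bounded in $L^4$. After passing to a subsequence and applying $W^{2,4}$ gauge transformations, $A_j$ converges weakly in $W^{1,4}$ to a connection $A$, and $\ud_A^*(A_j-A)=0$.

(B) \emph{Curve selection} \cite{Lo}. If $x_0$ lies in the closure of a semianalytic set $Z\subset\mathbb{R}^n$, then there is a real-analytic curve $x(\tau)$, defined for small $|\tau|$, with $x(0)=x_0$ and $x(\tau)\in Z$ for $\tau>0$.

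(C) \emph{Donaldson's functional} \cite{Do,Si}. The one-form $\dot h\mapsto\ito\tr(h^{-1}\dot h\,R(h))$ on the space of metrics of a holomorphic bundle is exact.

Applying (C) to $E$ and to $\det E$, we get a functional $\cD$ with $\cD(h_0)=0$ such that
\begin{equation}\label{don}
\frac{\ud}{\ud\tau}\cD(h)=-\ito\tr\big(H^{-1}\dot H\,K^{-1}R(h)\big)
\end{equation}
along smooth paths. By approximation, this also holds along $C^1$ paths in $W^{2,4}$.

\medskip
{\bf Proof of Proposition \ref{prop1}.}\quad By Lemmas \ref{lem1} and \ref{lem4}, it suffices to exclude a sequence of solutions with $\det H_j\to0$ uniformly. Suppose that there is one.

\emph{Step 1: a limit in the unitary gauge.} In this proof $\dagger$ denotes the $h_0$-adjoint. Write $H=f^\dagger f$, so that $f:(E,h)\to(E,h_0)$ is an isometry. It carries the Chern connection of $h$ to an $h_0$-unitary connection $A$, whose curvature $R_A=-2\ri F_{12}$ equals $fR(h)f^{-1}$. Equation \eqref{Pt} becomes
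\begin{equation}\label{Af}
\db_A\circ f=f\circ\db_E,\qquad R_A=\lambda\,\cN(fB_tf^\dagger).
\end{equation}
This system is polynomial, and it makes sense when $f$ is not invertible. Unitary gauge transformations $g$ act on it, with $f\mapsto gf$, and leave $f^\dagger f$ unchanged.

For any solution of \eqref{Af}, $\det f$ is a holomorphic section of a line bundle of degree zero. So it vanishes either identically or nowhere. In the latter case $H=f^\dagger f$ solves \eqref{Pt}.

The $f_j$ and $R_{A_j}$ are uniformly bounded. Apply (A), and call the limit connection $A_*$. The first equation in \eqref{Af} bounds $f_j$ in $W^{2,4}$. Along a subsequence, $t_j$ and $\lambda_j$ converge, and $A_j$ and $f_j$ converge uniformly. By the second equation, $R_{A_j}$ converges uniformly too. The elliptic estimates for $(\ud^*_{A_*},\ud_{A_*})$ and $\db$ now give
\[
(A_j,f_j,t_j,\lambda_j)\to(A_*,f_*,t_*,\lambda_*)\quad\text{strongly in }W^{1,4}\times W^{2,4}\times\mathbb{R}^2 .
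\]
The limit solves \eqref{Af}, and $\det f_*\equiv0$.

\emph{Step 2: an analytic arc.} The two equations \eqref{Af} and the condition $\ud_{A_*}^*(A-A_*)=0$ describe the zero set of a continuous polynomial map
\[
W^{1,4}\times W^{2,4}\times\mathbb{R}^2\to W^{1,4}\times L^4\times L^4 .
\]
Modulo compact terms, its derivative in $(A,f)$ is triangular, with the elliptic operators $(\ud_{A_*}^*,\ud_{A_*})$ and $\db$ on the diagonal. So the derivative is Fredholm. By Lyapunov--Schmidt reduction and the analytic implicit function theorem, the zero set near our limit is the image, under an analytic embedding, of a finite-dimensional real-analytic set.

The conditions $0\le t\le1$ and $\ito|\det f|^2>0$ define a semianalytic subset of it, which contains our sequence for large $j$. By (B), there is a curve $(A,f,t,\lambda)(\tau)$ of solutions, analytic up to $\tau=0$, which starts at the limit and has $f$ invertible for $\tau>0$. From now on we work along this curve, and constants are independent of small $\tau>0$.

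By \eqref{don} and the equation $K^{-1}R(h)=\lambda YB_tH$,
\[
\frac{\ud}{\ud\tau}\cD(h)=-\lambda\ito\tr(B_t\dot HY),\qquad Y=K(B_tH-I).
\]
The factor $H^{-1}$ has canceled. Since $H=f^\dagger f$ is analytic up to $\tau=0$, the right side is bounded. Therefore
\begin{equation}\label{Db}
|\cD(h)|\le C .
\end{equation}

\emph{Step 3: an almost parallel endomorphism.} Write $H=\re^s$. At each point take an $h_0$-orthonormal eigenbasis of $s$, with eigenvalues $s_a\le C$. Put $\eta(r)=\cD(h_0\re^{rs})$. The derivative of $R(h_0\re^{rs})$ in $r$ is $4\db\partial_rs$, where $\partial_r$ is the $(1,0)$ part of the Chern connection of $h_0\re^{rs}$. Integration by parts gives
\[
\eta''(r)=\frac4\kappa\ito\sum_{a,b}\re^{r(s_a-s_b)}|(\db s)_{ab}|^2+\frac{1-\kappa^{-1}}N\ito|\nabla\tr s|^2 .
\]
The last term is bounded by Lemma \ref{lem4}. The number $\eta'(1)=-\lambda\ito\tr(B_t\re^ssY)$ is bounded because $s\le C$, and $\eta(1)$ is bounded by \eqref{Db}. We now use
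\[
\eta'(1)-\eta(1)=\int_0^1r\eta''(r)\,\ud r,\qquad\int_0^1r\re^{rx}\,\ud r\ge\frac{c\,\re^x}{1+|x|}\quad(x\in\mathbb{R}).
\]
The inequality follows by restricting the integral to $1-r\le1/(2+2|x|)$. For either sign of $\kappa$ we obtain
\begin{equation}\label{key}
\ito\sum_{a,b}\frac{\re^{s_a-s_b}}{1+|s_a-s_b|}\,|(\db s)_{ab}|^2\le C .
\end{equation}

Let $\ell=-N^{-1}\max_\Omega\tr s$. Then $\ell\to\infty$ as $\tau\to0$, and the least eigenvalue of $s$ is at most $-\ell$ everywhere. Choose a smooth $\chi:\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[-1/2,\infty)$, and set
\[
\Pi=f\,\chi(s/\ell)\,f^{-1}.
\]
This endomorphism is $h_0$-self-adjoint, satisfies $0\le\Pi\le I$, and has the eigenvalue $1$ at every point. Also
\[
|\Pi f|^2=\sum_a\re^{s_a}\chi(s_a/\ell)^2\le N\re^{-\ell/2}.
\]
We have $(\db\chi(s/\ell))_{ab}=\chi_{ab}(\db s)_{ab}$, where $\chi_{ab}$ is the difference quotient of $\chi(\cdot/\ell)$ at $s_a,s_b$, or its derivative if $s_a=s_b$. Since $|\chi_{ab}|\le C/\ell$ and $|\chi_{ab}||s_a-s_b|\le1$, we have $\chi_{ab}^2(1+|s_a-s_b|)\le C/\ell$. So \eqref{key} gives
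\[
\ito|D_A\Pi|^2=4\ito\sum_{a,b}\re^{s_a-s_b}\chi_{ab}^2|(\db s)_{ab}|^2\le\frac C\ell\to0 .
\]

\emph{Step 4: integrality.} Along a sequence $\tau\to0$, $\Pi$ converges weakly in $W^{1,2}$ and almost everywhere to some $\Pi_*$ with $D_{A_*}\Pi_*=0$ and $\Pi_*f_*=0$. Thus $\Pi_*\in W^{2,4}$, its eigenvalues are constant, and the largest is $1$. Let $P$ be the spectral projection for this eigenvalue, and let $q\ge1$ be its rank. Then $P$ is parallel and $Pf_*=0$. By \eqref{Af} and the definition of $K$,
\[
\tr(PR_{A_*})=(1-\kappa)\frac qN\tr R_{A_*}.
\]
The Chern--Weil formula shows that the range of $P$ has degree $(1-\kappa)qk/N$. If $q<N$, this contradicts nonresonance. If $q=N$, it gives $\kappa k=0$, which is also impossible. \eop

\section{Existence of solutions}

Until the last paragraph of this section, $\kappa$ is nonresonant.

\subsection{Definition of the degree}

Let $\mathcal{X}$ be the Banach space of $h_0$-self-adjoint $C^1$ sections of $\End E$. Let $\partial_0$ and $\Delta_0$ be the $(1,0)$ derivative and the Laplacian of the Chern connection of $h_0$. From $R(h)=R_0+4\db(H^{-1}\partial_0H)$ we get
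\[
HR(h)=\Delta_0H+\tfrac12(R_0H+HR_0)-4\,\db H\,H^{-1}\partial_0H .
\]
For positive $H\in\mathcal{X}$ define
\[
\mathcal{G}(H)=(1-\Delta_0)^{-1}\Big[H+\tfrac12(R_0H+HR_0)-4\,\db H\,H^{-1}\partial_0H-\lambda H\cN(B_tH)\Big].
\]
The expression in brackets is self-adjoint, and
\begin{equation}\label{fix}
H-\mathcal{G}(H)=(1-\Delta_0)^{-1}\big[H\big(\lambda\cN(M)-R(h)\big)\big].
\end{equation}
So the fixed points of $\mathcal{G}$ are the solutions of \eqref{Pt}. The map $\mathcal{G}$ is continuous and compact on the closure of
\[
\mathcal{U}=\{H\in\mathcal{X}:\ \|H\|_{C^1}<C,\ H>C^{-1}I\}.
\]
By Proposition \ref{prop1}, for each compact range of $\lambda$ we can choose $C$ so that $\mathcal{U}$ contains all solutions. For $t=0$ and small $\lambda$ there are none, by Lemma \ref{lem1}. Homotopy invariance gives
\begin{equation}\label{total}
\deg(\mathrm{id}-\mathcal{G},\mathcal{U},0)=0\quad\text{for all }\lambda>0,\ 0\le t\le1 .
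\end{equation}

Let $\mathcal{U}_q$ be the set of $H\in\mathcal{U}$ of type $q$. These sets are disjoint, and the condition defining each of them is open in $(H,t)$. For $t=0$ and $\lambda\ge C_1k^2$ they contain all solutions, so
\[
d_q=\deg(\mathrm{id}-\mathcal{G},\mathcal{U}_q,0)
\]
is defined and independent of $\lambda$. We put $d_q=0$ if there is no vacuum of corank $q$. By the remark after Lemma \ref{lem3} and homotopy invariance, we may compute $d_q$ at $t=1$, with $\lambda$ as large as we like. There $M=H$, and $\Phi$ no longer appears in the equation.

\subsection{Computation of the degree}

We need two more known results.

(D) \emph{Bundles on a torus} \cite{At,NS}. Each indecomposable summand has the form $E_i=S_i\otimes U_{l_i}$. Here $S_i$ is stable of rank $r_i$ and has a metric with $R=-(4\pi\mu_i/|\Omega|)I$. The flat bundle $\End S_i$ is the sum of the $r_i^2$ line bundles of order dividing $r_i$, so its parallel sections are the constant scalars. The bundle $U_l$ is $\Omega\times\mathbb{C}^l$ with the operator $\db+\alpha$, where $\alpha e_1=0$ and $\alpha e_{j+1}=\frac\vep2e_j$. Its isomorphism class does not depend on $\vep>0$.

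(E) \emph{Degree under a torus action} \cite{IV}. Let a compact connected Abelian Lie group act continuously, by linear isometries, on a Banach space. Let $\mathcal{G}$ be a compact equivariant map on the closure of a bounded invariant open set, with no fixed point on the boundary. Then the degree of $\mathrm{id}-\mathcal{G}$ on that set equals the degree of its restriction to the subspace of invariant vectors.

\medskip
{\bf Proof of Theorem \ref{th2}.}\quad Put
\[
b_i=\frac{4\pi}{|\Omega|}\Big(\mu_i-(1-\kappa)\frac kN\Big),
\]
so that $\cI=\{i:b_i>0\}$. No $b_i$ vanishes. This follows from nonresonance if $r_i<N$, and from $\kappa k\ne0$ if $r_i=N$. Fix $\vep$ with $\vep^2>N^2\max_i|b_i|$. Let $h_0$ be the orthogonal sum of the product metrics on $S_i\otimes U_{l_i}$, with the standard metric on $\mathbb{C}^{l_i}$. Take $t=1$.

\emph{Step 1: reduction to an algebraic system.} We apply (E) three times.

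First, $U(1)^\nu$ acts by scalars on the summands $E_i$, and by conjugation on $\mathcal{X}$. The invariant $H$ are block diagonal.

Second, the torus $\mathbb{C}/(N!\,\Gamma)$ acts on block diagonal $H$ by translations. On $\End S_i$ we use parallel transport along straight lines, which is trivial along $N!\,\Gamma$. On $\End U_{l_i}$ we use the given trivialization. This action preserves products, adjoints, traces, the connections and $R_0$, so it commutes with $\mathcal{G}$. The invariant $H$ have blocks $I_{S_i}\otimes P_i$ with constant matrices $P_i$.

Third, the circle $|\omega|=1$ acts on each $P_i$ through conjugation by $\diag\{\omega,\omega^2,\dots,\omega^{l_i}\}$. This conjugation multiplies $\alpha$ by $\bar\omega$. We have $\db P_i=[\alpha,P_i]$ and $\partial_0P_i=-[\alpha^*,P_i]$, and each term of $\mathcal{G}$ contains $\alpha$ and $\alpha^*$ equally often. So this action also commutes with $\mathcal{G}$. The invariant $P_i$ are diagonal.

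The sets $\mathcal{U}_q$ are invariant at each stage. We are left with $P_i=\diag\{m_{i1},\dots,m_{il_i}\}$, where $m_{ij}>0$. Put
\[
x_{ij}=\vep^2\frac{m_{ij}}{m_{i,j+1}}\quad(1\le j<l_i),\qquad x_{i0}=x_{il_i}=0,\qquad
y_{ij}=\kappa m_{ij}+\frac{1-\kappa}N\sum_{i',j'}r_{i'}m_{i'j'}-1 .
\]
The curvature of the constant metric $P_i$ on $U_{l_i}$ is $-4[\alpha,P_i^{-1}\alpha^*P_i]$. So $R(h)$ has the diagonal entries $-4\pi\mu_i/|\Omega|-x_{ij}+x_{i,j-1}$. It follows that $\lambda\cN(M)-R(h)=\kappa^{-1}Kg$, where
\begin{equation}\label{alg}
g_{ij}=b_i+x_{ij}-x_{i,j-1}+\lambda\kappa\,m_{ij}y_{ij}.
\end{equation}
On this finite-dimensional space, the factors $(1-\Delta_0)^{-1}$ and $H$ in \eqref{fix} are positive operators. The operator $\kappa^{-1}K$ has determinant $1/\kappa$. Hence a nondegenerate zero of $g$ contributes
\begin{equation}\label{sign}
\sgn\kappa\cdot\sgn\det(\partial g/\partial m)
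\end{equation}
to the degree.

\emph{Step 2: limits of zeros.} Take a sequence of zeros of $g$ with $\lambda\to\infty$. By Lemma \ref{lem3}, a subsequence converges to a vacuum, say of corank $q$. Let $J$ be the set of pairs $(i,j)$ with $m_{ij}\to0$. For these pairs $\kappa y_{ij}\to-\gamma$, where
\[
\gamma=\kappa^2a_q\quad\text{if }q<N,\qquad\gamma=\kappa\quad\text{if }q=N .
\]
If $\gamma<0$, then $\kappa<0$ and $q=N$. Summing \eqref{alg} over $j$ then shows that $b_i<0$ for every $i$. So this case occurs only when $\cI=\emptyset$.

Suppose that $\gamma>0$. Fix $i$ and drop it from the notation. For $j\in J$ we have
\begin{equation}\label{chain}
b+x_j-x_{j-1}=\beta_j,\qquad\beta_j=(\gamma+o(1))\lambda m_j>0 .
\end{equation}
Thus $x_{j-1}\le x_j+b$ for $j\in J$. For $j\notin J$, the quantity $x_{j-1}$ is bounded by its definition. Downward induction from $x_l=0$ shows that all $x_j$ are bounded. Consequently $j+1\in J$ implies $j\in J$, so the indices of this block that lie in $J$ are $1,\dots,p$ for some $p\ge0$.

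If $p\ge1$, then $x_p\to0$, and \eqref{chain} gives $\beta_1+\dots+\beta_p=pb+o(1)$. Hence $b>0$. If $p\ge2$, then $\beta_1=b+x_1\ge b$ and $\beta_1,\beta_2\le Nb+o(1)$. Therefore
\[
Nb+o(1)\ge x_1=(1+o(1))\,\vep^2\frac{\beta_1}{\beta_2}\ge\frac{\vep^2}N+o(1),
\]
contrary to the choice of $\vep$. We conclude that, for some $\cJ\subset\cI$,
\begin{equation}\label{pattern}
J=\{(i,1):i\in\cJ\},\qquad q=\sum_{i\in\cJ}r_i,\qquad\lambda m_{i1}\to b_i/\gamma\quad(i\in\cJ).
\end{equation}

\emph{Step 3: counting.} Conversely, let $\cJ\subset\cI$, and define $J$ and $q$ by \eqref{pattern}. We claim that the vacuum of corank $q$ exists and that $\gamma>0$. This is clear if $\kappa>0$ or $\cJ=\emptyset$. Otherwise
\[
(1-\kappa)\frac{qk}N<\sum_{i\in\cJ}r_i\mu_i\le k,
\]
so $q<(1-\kappa)q<N$, which proves the claim.

Use the variables $z_{ij}=\lambda m_{ij}$ on $J$ and $m_{ij}$ off $J$, and divide the equations off $J$ by $\lambda$. No variable from $J$ occurs in a denominator. So the system is smooth in $1/\lambda$ up to $1/\lambda=0$, where it reads
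\[
b_i+\kappa z_{ij}y_{ij}=0\quad\text{on }J,\qquad\kappa m_{ij}y_{ij}=0\quad\text{off }J .
\]
At the solution $z_{ij}=b_i/\gamma$, $m_{ij}=a_q$, the Jacobian is block triangular. Its first block is $-\gamma$ times the identity of size $|\cJ|$. Its second block has the eigenvalue $\kappa$ on the vector $(1,\dots,1)$, and all its remaining eigenvalues equal $\kappa^2a_q>0$. The second block is absent only if $q=N$, and then $\kappa>0$.

By the implicit function theorem, for large $\lambda$ there is exactly one nearby zero of $g$. It has type $q$, and by \eqref{sign} it contributes $(-1)^{|\cJ|}$ to $d_q$.

If $\cI\ne\emptyset$, Step 2 shows that there are no other zeros for large $\lambda$, and summation over $\cJ$ gives \eqref{deg}. If $\cI=\emptyset$, we have found one zero of type $0$, and all the others have type $N$. Then $d_0=1$, and \eqref{total} gives $d_N=-1$. This proves \eqref{deg}.

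A nonzero $d_q$ gives a solution of type $q$, and its asymptotic behavior follows from Lemma \ref{lem3}. By Descartes' rule of signs, a nonzero polynomial with a root of multiplicity $|\cI|$ at $X=1$ has at least $|\cI|+1$ nonzero coefficients. Finally, if $\kappa>1$ and $E$ is a sum of line bundles, the polynomial in \eqref{deg} is $(1-X)^N$. Since a nondegenerate solution contributes $\pm1$, the last assertion follows. \eop

\subsection{The first and the second solution}

{\bf Proof of Theorem \ref{th1}, parts 2 and 3.}\quad Take $t=0$. By Lemma \ref{lem2}, no solution with $\lambda>\lambda_0$ has $\Theta=1/16$. So the degree on $\mathcal{U}\cap\{\Theta<1/16\}$ is independent of $\lambda>\lambda_0$. As $\lambda\to\infty$, Lemma \ref{lem3} shows that $\Theta\to0$ on solutions of type $0$, and that $\Theta\to1/4$ on all other solutions. Hence this degree equals $d_0=1$. By \eqref{total}, the degree on $\mathcal{U}\cap\{\Theta>1/16\}$ is $-1$. For every $\lambda>\lambda_0$, each of the two sets therefore contains a solution.

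For the first solution, Lemma \ref{lem2} shows that $\varrho$ is bounded in $W^{1,2}$ and tends to zero in measure as $\lambda\to\infty$. So $\varrho$ and $|M-I|$ tend to zero in every $L^p$ with $p<\infty$. For the second solution, every limit given by Lemma \ref{lem3} has $q\ge1$, so $\det M\to0$ in $L^p$.

It remains to prove part 2 for resonant $\kappa$. Fix $\lambda>\lambda_0$ and choose nonresonant $\kappa_j\to\kappa$. For large $j$ there are solutions with ratio $\kappa_j$ and $\Theta\le1/32$. Lemma \ref{lem2} bounds $\ito T$. Since $Y(Y+I)\ge-I/4$, equation \eqref{DT} gives $\Delta T\ge-\lambda T/4$, and the mean value inequality bounds $\sup T$. At a point where $\varrho<1/2$ we have $\det M\ge4^{-N}$. So $\max\det H$ is bounded below, with respect to any fixed $h_0$. By Lemma \ref{lem4}, a subsequence converges to a solution with ratio $\kappa$ and $\Theta\le1/32$. Its asymptotic behavior follows from Lemma \ref{lem2} as before. \eop

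\section{Sharpness}

\subsection{The order of the threshold}

{\bf Proof of Theorem \ref{th3}, part 1.}\quad Put $u=\ln(T/N)$ and $\Lambda=\lambda N\max\{1,\kappa\}$. Near $p=0$, the function $T$ is $|z|^{2n}$ times a smooth positive function. By \eqref{boch}, \eqref{DT2} and part 1 of Theorem \ref{th1},
\begin{equation}\label{sub}
u<0,\qquad\Delta u\ge-\Lambda\re^u+4\pi n\delta_p .
\end{equation}
Lift $u$ to the plane. The functions
\[
W_a=\ln\frac{8(n+1)^2a^{2n+2}|z|^{2n}}{\Lambda(a^{2n+2}+|z|^{2n+2})^2},\qquad a>0,
\]
solve $\Delta W_a=-\Lambda\re^{W_a}+4\pi n\delta_0$. With $a_*=(n+1)\sqrt{2/\Lambda}$, they satisfy $\re^{W_a}\ge(a_*/a)^2(|z|/a)^{2n}$ for $|z|\le a$. Thus $u-W_a<0$ on $\{|z|\le a\}$ for small $a$, and on $\{|z|=a\}$ for every $a\le a_*$.

Suppose that there is a first $a\le a_*$ for which the maximum of $u-W_a$ on $\{|z|\le a\}$ is zero. By \eqref{sub}, $u-W_a$ is then subharmonic in this disc. It is negative on the boundary, which contradicts the maximum principle. Hence $u\le W_{a_*}$ on $\{|z|\le a_*\}$.

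If $\operatorname{diam}\Omega\le a_*/2$, the disc $\{|z|\le a_*/2\}$ covers $\Omega$. Integrating \eqref{sub}, we would get
\[
4\pi n\le\Lambda\ito\re^u\le\Lambda\int_{|z|\le a_*/2}\re^{W_{a_*}}\le\frac{8\pi(n+1)}{4^{n+1}}<4\pi n .
\]
So $a_*<2\operatorname{diam}\Omega$, which gives the stated bound. \eop

\subsection{A resonant ratio with only one solution}

{\bf Proof of Theorem \ref{th3}, part 2.}\quad For $N=2$ and $\kappa=-1$, the matrix $KX=(\tr X)I-X$ is the adjugate of $X$. Away from the zeros of $\varphi$, equation \eqref{main} therefore reads
\[
R(h)=\lambda\det M\,(I-M^{-1}).
\]
Let $v=\Phi e_2$. Let $\xi$ be the holomorphic section of $E^*$ given by the projection onto $\cO$, and write $\xi=\langle\cdot,v'\rangle_h$. Since $\Phi$ is square and $\xi\circ\Phi=(0,1)$, we have
\[
\langle M^{-1}v,v\rangle=1,\qquad\langle Mv',v'\rangle=1,\qquad\langle v,v'\rangle=1 .
\]
The second identity and the Cauchy--Schwarz inequality give $\langle M^{-1}v',v'\rangle\ge|v'|^4$. Applying \eqref{boch} on $E$ and on $E^*$, we obtain
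\[
\Delta|v|^2\ge\lambda\det M\,(|v|^2-1),\qquad\Delta|v'|^2\ge\lambda\det M\,|v'|^2(|v'|^2-1).
\]
By continuity these inequalities hold on all of $\Omega$. Multiply them by $(|v|^2-1)_+$ and $(|v'|^2-1)_+$ respectively, and integrate. Since $\det M>0$ almost everywhere, we get $|v|\le1$ and $|v'|\le1$. Together with $\langle v,v'\rangle=1$, this forces $v=v'$ and $|v|=1$.

Hence $L=\ker\xi$ is orthogonal to $v$, and $h=h_L\oplus1$. With $u=\ln|\varphi|_{h_L}^2$, the equation reduces to
\[
\Delta u=\lambda(\re^u-1)+4\pi\sum_{\varphi(p)=0}\delta_p ,
\]
where the zeros are counted with multiplicity. Its right side is strictly increasing in $u$, so it has at most one solution. \eop

\end{document}
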